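\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\delbar}{\overline{\partial}}

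\begin{document}

\title[The Weinstein conjecture for symplectic fibrations]{Uniruledness and the Weinstein conjecture for symplectic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyvrier proved that a Hamiltonian fibration over a symplectically uniruled base has uniruled total space, provided that it is cohomologically split and satisfies two transversality conditions. We remove these three assumptions, and then extend the result to all symplectic fibrations, for which cohomological splitting fails. In this generality the non-zero Gromov--Witten invariant lives on a finite cover and counts spheres in one homotopy class. Neither refinement is needed when the total space has dimension at most eight. Over a projective base we also allow singular fibers in complex codimension two. The Weinstein conjecture follows for all these manifolds.
\end{abstract}

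\maketitle

\section{Introduction}

A closed symplectic manifold is \emph{uniruled} if it has a non-zero genus zero Gromov--Witten invariant, in a non-zero class, with a point among the constraints. We study this property for a \emph{symplectic fibration}
$$(F^{2n},\om)\stackrel{\iota}{\hookrightarrow}P\stackrel{\pi}{\longrightarrow}(B,\om_B).$$
By this we mean a bundle of closed connected manifolds over a symplectic base, together with a closed $2$-form $\tau$ on $P$ that is non-degenerate on the fibers. The total space carries Thurston's symplectic form $\om_P=\tau+\kappa\pi^*\om_B$, $\kappa\gg0$. The structure group is $\Symp(F,\om)$, and the fibration is \emph{Hamiltonian} if it reduces to $\Ham(F,\om)$. Our aim is to establish the following principle.
\begin{itemize}
\item[\textbf{(U)}:] \emph{The spheres that unirule the base of a symplectic fibration lift to spheres that unirule the total space.}
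\end{itemize}

Hyvrier \cite[Theorem 1.1]{H2} showed that $P$ is uniruled when $B$ is, under four assumptions: the fibration is Hamiltonian; it is \emph{c-split}, meaning that $\iota^*$ is onto in rational cohomology; the fiber is semi-positive relative to $P$; and the uniruling class of $B$ admits only simple decompositions. He expected virtual techniques to remove the last two. The first two are of another kind. When $F$ is strongly uniruled, his proof appeals to a result of Li and Ruan \cite[Proposition 2.10]{LR}, for which the constraints in $F$ must extend to $P$. Outside the Hamiltonian case classes need not extend, as the pull-back of the Kodaira--Thurston bundle to $S^2\times T^2$ shows. Moreover, the restriction of $P$ to a sphere in $B$ is then no longer determined by the homology class of the sphere.

For the second reason we also count spheres by homotopy class. We call a closed symplectic manifold \emph{virtually uniruled} if some finite cover has a non-zero genus zero invariant with a point constraint in a non-trivial free homotopy class (Definition \ref{def:uni}). Uniruled manifolds are virtually uniruled. Virtually uniruled manifolds are covered by $J$-holomorphic spheres of bounded area for every tame $J$ (Lemma \ref{lem:spheres}). Let $\pi_2^f(B)\subset\pi_2(B)$ be the subgroup of classes with finite $\pi_1(B)$-orbit.

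\begin{theorem}\label{main}
Let $F\hookrightarrow P\to B$ be any symplectic fibration.
\begin{enumerate}
\item[(a)] If $B$ is uniruled, or only virtually uniruled, then $P$ is virtually uniruled.
\item[(b)] If $B$ is uniruled for $A\in H_2(B;\Z)$, then $P$ is uniruled for a class $\sigma$ with $\pi_*\sigma=A$ in each of the following cases:
\begin{enumerate}
\item[(i)] the fibration is Hamiltonian, or more generally its structure group reduces to the identity component of $\Symp(F,\om)$;
\item[(ii)] the Hurewicz map is injective on $\pi_2^f(B)$;
\item[(iii)] $F$ is not strongly uniruled, and $H_3(B;\Z)\to H_3(\pi_1(B);\Z)$ is onto;
\item[(iv)] $\dim B\le 4$ or $\dim F\le 2$, which is always so if $\dim P\le 8$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Case (b)(i) contains Hyvrier's theorem, with no splitting, semi-positivity or decomposition hypothesis. It produces a class lying over $A$ even when $F$ is uniruled. The proof does not change the number of marked points, so in (b) strong uniruledness also passes from $B$ to $P$.

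The proof has two ingredients. The first is a product formula, which expresses certain invariants of $P$ through invariants of $B$ and Seidel elements $S\in QH(F)$. Such a formula was suggested by Lalonde and McDuff \cite{LM} and proved by Hyvrier \cite{H1} under his transversality assumptions. Hirschi and Swaminathan \cite{HS} treated products. Bai, Pomerleano and Xu \cite{BPX} allowed arbitrary fibers in Hamiltonian fibrations when the curves in the base are cut out transversally. We derive the version we need from the global Kuranishi charts of Abouzaid, McLean and Smith \cite{AMS}, by an argument modeled on virtual push-forward in algebraic geometry \cite{Ma}.

The second ingredient replaces c-splitting, and is the main point. Lalonde, McDuff and Polterovich \cite{LMP} obtained splitting over $S^2$ by inserting classes from the kernel of $H_*(F)\to H_*(P)$ into an invariant with two fiber constraints. Over a uniruled base only one fiber constraint is available. It still suffices to show that the single class $S$ extends to $P$. The classes that extend form a finite-dimensional subalgebra of $QH(F)$, so $S^{-1}$ extends as well. Inserting this extension cancels the Seidel element, and what remains is the invariant of $B$.

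This argument needs $\pi$ to be a fibration only near the curves being counted. Over a projective base we can therefore allow singular fibers.

\begin{theorem}\label{singular}
Let $B$ be a uniruled projective manifold and $\Delta\subset B$ an algebraic subset of complex codimension at least two. Let $P$ be a closed connected symplectic manifold, and $\pi:P\to B$ a surjective map that is pseudo-holomorphic for some tame almost complex structure on $P$. Suppose that over $B\setminus\Delta$ the map $\pi$ is a submersion with connected fibers. Then $P$ is virtually uniruled. If the Hurewicz map is injective on $\pi_2^f(B)$, for instance if $B$ is simply connected, then $P$ is uniruled.
\end{theorem}

The bound on the codimension is sharp, as an elliptic K3 surface over $\C P^1$ shows. When $P$ is projective too, its uniruledness also follows from Pieloch's work on families over $\C P^1$ \cite{Pi}.

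We turn to Weinstein's conjecture \cite{Wein} that closed hypersurfaces of contact type carry closed characteristics. Building on Hofer--Viterbo \cite{HV} and Liu--Tian \cite{LT}, Lu \cite{Lu} proved it for separating hypersurfaces in uniruled manifolds, hence in products with a uniruled factor. Hyvrier deduced it for separating hypersurfaces in the fibrations covered by his theorem. Our theorems, with the standard neck-stretching argument, give the following.

\begin{cor}\label{weinstein}
Let $P$ be the total space of any symplectic fibration over a uniruled, or virtually uniruled, base, or let $P$ be as in Theorem \ref{singular}. Then every closed hypersurface of contact type in $P$ carries a closed characteristic.
\end{cor}

Two questions are not settled here. Outside cases (i)--(iv) we do not know that $P$ is uniruled in the usual sense, because we cannot exclude cancellation between the Seidel elements of homologous spheres. We also do not treat the converse question of \cite{H2}, whether uniruledness of $P$ forces that of $F$ or of $B$.

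Section 2 sets up the invariants and proves the product formula. Section 3 contains the proofs of the statements above.

\section{Framework and tools}

Cohomology has rational coefficients unless others are shown. We write $\pt$ for the Poincar\'e dual of a point, $\iota_!$ for the Gysin map of $\iota$, and $(a,a')=\int_Fa\cup a'$. The Novikov field $\Lambda$ consists of the series $\sum c_iT^{r_i}$ with $c_i\in\Q$ and real exponents $r_i\to+\infty$.

\subsection{Gromov--Witten invariants}
Let $X$ be a closed connected symplectic manifold with a tame almost complex structure $J$. Let $\M_l(X,A)$ be the space of genus zero stable maps in class $A$ with $l$ marked points. We use the virtual class of \cite{AMS,HS}. It is invariant under deformation, satisfies the Kontsevich--Manin axioms, and gives the classical invariants in the semi-positive case \cite{Hi}. For $b_i\in H^*(X)$ and $D\in H^*(\M_{0,l})$, with $D=1$ if $l\le3$, put
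$$\la D;b_1,\dots,b_l\ra^X_A=\int_{[\M_l(X,A)]^{\rm vir}}\mathrm{st}^*D\cup\ev_1^*b_1\cup\dots\cup\ev_l^*b_l .$$

\subsubsection{Homotopy classes}
Precompose a stable map $u:C\to X$ with an orientation-preserving map $S^2\to C$ that collapses one circle to each node. This gives an element of $\pi_2(X,u(x_1))$, which varies continuously with $u$ in the local system $\pi_2(X,\cdot)$; see \cite[Chapter 5]{MS}. In particular, the free homotopy class of $u$ is locally constant. It is a $\pi_1(X)$-orbit $[\beta]\subset\pi_2(X)$.

Let $\cA$ be a union of orbits, all with homology class $A$. Integrating over the corresponding open and closed part of $\M_l(X,A)$ defines $\la D;b_1,\dots,b_l\ra^X_{\cA}$. These numbers are deformation invariants, since the homotopy class is also locally constant on parametrized moduli spaces. The invariant in class $A$ is the finite sum of the invariants of the orbits lying over $A$.

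\subsubsection{Global charts}\label{charts}
We recall the construction of the virtual class for $A\ne0$, in a form that allows several line bundles. Let $L_1,\dots,L_r$ be Hermitian line bundles on $X$ with unitary connections of curvature $-2\pi i\,\Omega_k$, and put $d_k=\Omega_k(A)$. Let $u:C\to X$ be a smooth map in class $A$ on a marked nodal curve of genus zero. The connections make the bundles $u^*L_k$ holomorphic. We call $u$ \emph{positive} if
\begin{itemize}
\item each $u^*L_k$ has non-negative degree on each component of $C$, and on each unstable component one of them has positive degree;
\item each Hermitian form $\int_C\la\cdot,\cdot\ra\,u^*\Omega_k$ on $H^0(C,u^*L_k)\cong\C^{d_k+1}$ is positive definite.
\end{itemize}
This condition is open. It holds for all stable $J$-holomorphic maps if $r=1$ and $\Omega_1$ tames $J$, and such a bundle always exists.

Put $\PP=\prod\C P^{d_k}$ and $G=\prod PU(d_k+1)$. Let $\cB$ be the space of $l$-pointed genus zero stable maps $\phi=(\phi_k):C\to\PP$ of degree $(d_k)$ such that no $\phi_k$ has image in a hyperplane. These maps have no automorphisms, and $\cB$ is a smooth quasi-projective variety. We say that $\phi$ \emph{frames} a positive map $u$ if $\phi_k$ and $u^*L_k$ have the same degree on every component, for all $k$. Then $\phi_k$ determines a basis of $H^0(C,u^*L_k)$ up to a scalar. Let $h_k$ be the trace-free part of the logarithm of its Gram matrix.

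Let $E$ be a finite-dimensional complex representation of $G$. Let $\lambda$ be an equivariant linear map from $E$ to the sections of $\overline{\mathrm{Hom}}_\C(T\PP,TX)$ over $\PP\times X$. Consider the tuples $(C,\mathbf x,\phi,u,e)$, where $\phi$ frames $u$ and $e\in E$, that solve
\begin{equation}\label{thick}
\delbar_Ju+\lambda(e)\circ d\phi=0 .
\end{equation}
By Gromov's graph trick they are holomorphic curves in $\PP\times X\times E$, and they carry the Gromov topology. A solution is \emph{regular} if the linearization of \eqref{thick} in $(u,e)$ is onto. Put $s=(e,h_1,\dots,h_r)\in E\oplus i\mathfrak g$. A \emph{chart} is a $G$-invariant open set $\cT$ of regular solutions. Then $\cO=(\cT\cap s^{-1}(0))/G$ is an open subset of $\M_l(X,A)$. We use three facts, for which see \cite[\S6]{AMS}, \cite{AMS2}, \cite[\S\S2--6]{HS} and \cite{Sw}.

\begin{enumerate}
\item[(K1)] $\cT$ is a topological manifold, and $\cT\to\cB$ is a topological submersion. Its fibers have continuously varying smooth structures, with the kernels of the linearization as tangent spaces, and the implicit function theorem holds fiberwise. The group $G$ acts with finite stabilizers, and $\cT/G$ satisfies rational Poincar\'e duality.
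\item[(K2)] If $r=1$ and $\Omega_1$ tames $J$, any compact set of stable maps lies in $\cO$ for a suitable $(E,\lambda)$.
\item[(K3)] On classes with compact support in $\cO$, the virtual class is $x\mapsto\int_{\cT/G}x\cup s^*\Th$, where $\Th$ is the equivariant Thom class of $E\oplus i\mathfrak g$. Orientations come from the complex structures on $\cB$, $E$ and $\mathfrak g\oplus i\mathfrak g$, and from deforming the linearization to a complex linear operator.
\end{enumerate}

We recall the reasons for (K2) and (K3), as we apply them to charts adapted to $\pi$. For (K2), the linearized equation can be solved on the constant components, which form trees. On the other components $\phi$ is an embedding away from the special points. So arbitrary sections over $\PP\times X$ span the cokernel, and the Peter--Weyl theorem and compactness give a finite-dimensional $E$.

That (K3) holds for every chart follows from the usual doubling argument. Given two charts, form a third using all the line bundles and $E\oplus E'$. Near the common zero set, the locus $e'=0$ is cut out transversally. It is a principal $G'_\C$-bundle over the first chart, and the equations $h'=0$ reduce it to a principal $G'$-bundle. Hence the third chart computes the same functional as the first, and by symmetry as the second.

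\subsection{Uniruledness}

\begin{defn}\label{def:uni}
$X$ is \emph{uniruled for} $A\neq0$ if $\la D;\pt,b_2,\dots,b_l\ra^X_A\ne0$ for some $l\ge2$ and some homogeneous classes $D$ and $b_i$. It is \emph{strongly uniruled} if this happens with $l=3$. It is \emph{virtually uniruled} if $\la D;\pt,b_2,\dots,b_l\ra^{X'}_{[\beta]}\neq0$ for some connected finite cover $X'$, some $0\ne\beta\in\pi_2(X')$ and some such $l$, $D$, $b_i$.
\end{defn}

By the divisor axiom, the condition $l\ge2$ is no restriction. The class $D$ is allowed in \cite{H2}. Our proofs do not alter it, so the reader may take $D=1$ throughout, as in \cite{M3}.

\begin{lem}\label{lem:spheres}
If $X$ is virtually uniruled, there is a constant $c$ such that, for every tame $J$, each point of $X$ lies on a non-constant $J$-holomorphic sphere of area at most $c$.
\end{lem}

\begin{proof}
Lift $J$ to $X'$. The class $\pt$ vanishes on the complement of any point, so $\ev_1$ is onto on the moduli space of class $[\beta]$. A stable map in this class is non-constant and connected, so each point of its image lies on a non-constant component. Project to $X$, and let $c$ be the area of $\beta$.
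\end{proof}

\begin{lem}\label{lem:cover}
Let $\beta\in\pi_2(B)$ have stabilizer $H\subset\pi_1(B)$, and let $\rho:B_H\to B$ be the associated covering.
\begin{enumerate}
\item Suppose that $H$ has infinite index. Let $\pi:X\to B$ be a map that is onto on $\pi_1$, for example the identity. Then $\la D;\pt,\dots\ra^X_{[\gamma]}=0$ whenever $\pi_*[\gamma]=[\beta]$.
\item Suppose that $H$ has finite index. Then $\beta\in\pi_2(B_H)$ is fixed by $\pi_1(B_H)$, and
$$\deg\rho\cdot\la D;\pt,\rho^*b_2,\dots,\rho^*b_l\ra^{B_H}_{\{\beta\}}=\la D;\pt,b_2,\dots,b_l\ra^B_{[\beta]}.$$
\end{enumerate}
\end{lem}

\begin{proof}
The space $B_H$ is the component through $\beta$ of the local system $\pi_2(B,\cdot)$. In (1), the based class of $\pi\circ u$ therefore lifts $\ev_1$ to $X\times_BB_H$. This manifold is connected and non-compact, so $\pt$ pulls back to zero on it.

In (2), each stable map in class $[\beta]$ has exactly one lift to $B_H$ in class $\beta$. The same holds for solutions of \eqref{thick}, if the data of a chart are pulled back by $\rho$. So the two virtual classes agree, and $\rho^*\pt=\deg\rho\cdot\pt$.
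\end{proof}

\subsection{Symplectic fibrations and the product formula}\label{setting}
The following setting covers both theorems. The manifolds $(P,\om_P)$ and $(B,\om_B)$ are closed, connected and symplectic, with tame structures $J_P$ and $J_B$. The map $\pi:P\to B$ is pseudo-holomorphic, and is a submersion with non-empty connected fibers over a connected open set $B^\circ$. We fix $b_0\in B^\circ$ and a ball $O\subset B^\circ$ around it, and put $F=\pi^{-1}(b_0)$ and $\om=\om_P|_F$.

A symplectic fibration is of this form with $B^\circ=B$. One takes tame structures on the fibers and lifts $J_B$ to their $\tau$-orthogonal complements. The result is tamed by $\om_P$ for large $\kappa$.

Represent $\beta\in\pi_2(B^\circ,b_0)$ by a smooth map $v$, and let $Q_\beta=v^*P\to S^2$, with fiber inclusion $j:F\to Q_\beta$. The pull-back $\tau_\beta$ of $\om_P$ is closed and non-degenerate on the fibers, so $Q_\beta$ is a Hamiltonian fibration \cite[Theorem 6.36]{MS2}. For $a,a'\in H^{\rm ev}(F)$ set
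$$\Psi_\beta(a,a')=\sum_{\varsigma}\la j_!a,j_!a'\ra^{Q_\beta}_\varsigma\,T^{\tau_\beta(\varsigma)}\in\Lambda,$$
where $\varsigma$ runs over the section classes. By deformation invariance this depends only on $\beta$.

Let $\cA\subset\pi_2(B,b_0)$ be a union of orbits with homology class $A\neq0$. Let $l\geq2$, and let $D,b_2,\dots,b_l$ be homogeneous classes with
$$N:=\la D;\pt,b_2,\dots,b_l\ra^B_{\cA}\neq0 .$$
Suppose that $b_i$ comes from $H^*(B,B\setminus V_i)$ for a closed set $V_i$, and put $b_1=\pt$ and $V_1=\{b_0\}$. Let $K$ be the compact set of stable maps with class in $\cA$ that send the $i$-th marked point to $V_i$ for all $i$. We assume:
\begin{equation}\tag{$\star$}\label{star}
\text{every map in $K$ has its image in $B^\circ$.}
\end{equation}
For a symplectic fibration we take $V_i=B$ for $i\ge2$, and \eqref{star} is automatic.

For $\sigma\in H_2(P;\Z)$ with $\pi_*\sigma=A$, let $\la\cdots\ra^P_{\sigma,\cA}$ be the contribution of the stable maps whose projection has its class in $\cA$. For $a\in H^{\rm ev}(F)$ and $\alpha\in H^{\rm ev}(P)$ define
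$$W(a,\alpha)=\sum_{\pi_*\sigma=A}\la D;\iota_!a,\ \alpha\cup\pi^*b_2,\ \pi^*b_3,\dots,\pi^*b_l\ra^P_{\sigma,\cA}\,T^{\om_P(\sigma)} .$$
This lies in $\Lambda$ by Gromov compactness. We extend $W$ and $\Psi_\beta$ bilinearly over $\Lambda$.

\begin{prop}\label{product}
There are rational numbers $n_\beta$, indexed by the classes $\beta\in\pi_2(B^\circ,b_0)$ that map into $\cA$ and almost all zero, such that
$$\sum_\beta n_\beta=N\qquad\text{and}\qquad W(a,\alpha)=\sum_\beta n_\beta\,\Psi_\beta(a,\iota^*\alpha)\quad\text{for all }a,\alpha .$$
\end{prop}

\begin{proof}
\emph{Step 1: the chart for $B$.} Choose line bundles $L_1\to B$ and $L_2\to P$ whose curvature forms tame $J_B$ and $J_P$. By (K2) there is a chart $\cU$ for $B$ that covers $K$. It has data $L_1,E_1,\lambda_1$, group $G_1$, base $\cB_1$ and section $s_1=(e_1,h_1)$. By \eqref{star} we may take $\lambda_1$ compactly supported in $\C P^{d_1}\times B^\circ$.

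We will shrink $\cU$ several times, always to an invariant neighborhood of the zeros lying over $K$. First arrange that each $y=(C,\mathbf z,\phi_1,v,e_1)\in\cU$ has $v(C)\subset B^\circ$ and $v(z_1)\in O$. Then $y$ defines a locally constant class $\beta(y)\in\pi_2(B^\circ,b_0)$, and we may assume that it maps into $\cA$. The class
$$\xi=\mathrm{st}^*D\cup\ev_1^*b_1\cup\dots\cup\ev_l^*b_l\cup s_1^*\Th$$
on $\cU/G_1$ is supported on $K$. Its integral is $N\neq0$, so it has top degree. Let $n_\beta$ be its integral over the part where $\beta(y)=\beta$. These numbers add up to $N$ and do not change when $\cU$ shrinks.

\emph{Step 2: the chart for $P$.} Fix $\sigma$. Over $B^\circ$ choose a $J_P$-invariant complement to $T^vP=\ker d\pi$, and let $\Pi$ be the projection onto $T^vP$. Lift $\lambda_1$ to this complement. Let $\lambda_2$ be a perturbation over $\C P^{d_2}\times\pi^{-1}(B^\circ)$, compactly supported and with values in $T^vP$. It is parametrized by a representation $E_2$ of $G_2=PU(d_2+1)$, and is chosen below. For the bundles $\pi^*L_1,L_2$ and the sum of the two perturbations, equation \eqref{thick} becomes
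\begin{align}
\delbar_{J_B}(\pi\circ u)+\lambda_1(e_1)\circ d\phi_1&=0,\label{hor}\\
(\Pi\circ du)^{0,1}+\lambda_2(e_2)\circ d\phi_2&=0.\label{ver}
\end{align}
On a component where $\phi_1$ is constant, $\pi\circ u$ is holomorphic and has degree zero for $L_1$, so it is constant. Hence $(\phi_1,\pi\circ u,e_1)$ descends to the stabilization of $\phi_1$, where it solves \eqref{thick} for $B$. We call the result the \emph{projection} of the solution. The \emph{vertical linearization} is the linearization of \eqref{ver} in $e_2$ and in vertical variations of $u$.

Let $\cZ$ be the space of stable tuples $(C,\mathbf x,\phi_1,u,e_1)$, with $u$ in class $\sigma$, that solve \eqref{hor} and \eqref{ver} with $e_2=0$ and project into $\cU$. It does not involve $\lambda_2$. Shrink $\cU$ so that $e_1$ is small on it. The almost complex structures on $\C P^{d_1}\times P$ given by the graph trick are then tamed by one product form. So $\cZ\to\cU$ is proper, by Gromov compactness.

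The points of $\cZ$ over $K$ form a compact set of stable $J_P$-holomorphic maps, and these are positive for $L_2$. Apply the argument for (K2) to $T^vP$. It gives $(E_2,\lambda_2)$ such that the vertical linearization is onto at these points, for every framing $\phi_2$ with $h_2=0$. Both properties are open. By properness, after shrinking $\cU$ they hold on all of $\cZ$.

Let $\cT$ be the set of solutions of \eqref{hor}--\eqref{ver} that project into $\cU$, are positive for $L_2$ alone, and have surjective vertical linearization. These solutions are regular. Indeed, the full linearization is triangular, and its other diagonal entry is the linearization of \eqref{hor}. That entry is onto, because $\cU$ is regular and contracting trees of constant spheres does not change the cokernel.

So $\cT$ is a chart for $P$, with group $G=G_1\times G_2$ and a base that we call $\cB_{12}$. It covers every stable map in class $\sigma$ that projects into $K$. Projection is a continuous equivariant map $p:\cT\to\cU$, and the section of $\cT$ is $(s_1\circ p,s_2)$ with $s_2=(e_2,h_2)$. Moreover $s_2^{-1}(0)/G_2=\cZ$, so $p$ is proper on $s_2^{-1}(0)$.

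\emph{Step 3: integration over the fibers of $p$.} Let $\tilde a\in H^*(\pi^{-1}(O))$ restrict to $a$, so that $\iota_!a=\pi^*\pt\cup\tilde a$. The class
$$\eta=\ev_1^*\tilde a\cup\ev_2^*\alpha\cup s_2^*\Th$$
on $\cT/G$ has support proper over $\cU/G_1$. By Poincar\'e duality it has a push-forward $p_!\eta\in H^*(\cU/G_1)$. By (K3) and the projection formula, the term of $W(a,\alpha)$ indexed by $\sigma$ has coefficient
$$\int_{\cT/G}p^*\xi\cup\eta=\int_{\cU/G_1}\xi\cup p_!\eta .$$
As $\xi$ has top degree, only the degree zero part of $p_!\eta$ contributes. This is a locally constant function $\Theta$ on $\cU$. It remains to prove that
\begin{equation}\label{theta}
\Theta(y)=\sum_{\varsigma\mapsto\sigma}\la j_!a,j_!\iota^*\alpha\ra^{Q_{\beta(y)}}_\varsigma ,
\end{equation}
for then we multiply by $T^{\om_P(\sigma)}$ and sum over $\sigma$. It is enough to check \eqref{theta} on a dense set.

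Since the vertical linearization is onto, $\cT\to\cU\times_{\cB_1}\cB_{12}$ is a submersion, by (K1). By generic smoothness, $\cB_{12}\to\cB_1$ is a submersion over a dense Zariski open set. The map $\cU\to\cB_1$ is open, so the points $y$ lying over any such set are dense. We may therefore assume that $y$ has smooth domain and that $p$ is a submersion over a neighborhood of $y$. Then
\begin{equation}\label{fibre}
\Theta(y)=\int_{p^{-1}(y)/G_2}\eta .
\end{equation}

\emph{Step 4: the fiber.} Write $y=(S^2,\mathbf z,\phi_1,v,e_1)$ and $Q=v^*P$. Give $Q$ the almost complex structure that equals $J_P$ on the fibers and lifts the complex structure of $S^2$ to the pulled-back horizontal distribution. It is tamed by the Thurston forms of $Q$.

A map $C\to Q$ is a pair $(g,u)$ with $g:C\to S^2$ and $\pi\circ u=v\circ g$. For the pull-backs of $L_2$ and $\lambda_2$, equation \eqref{thick} on $Q$ says that $g$ is holomorphic and that $u$ solves \eqref{ver}. Let $\cT_Q$ be the set of solutions, in the section classes $\varsigma\mapsto\sigma$, whose vertical linearization is onto. They are regular because $H^1(C,g^*TS^2)=0$. So $\cT_Q$ is a chart for $Q$, with group $G_2$ and section $s_2$.

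Let $q=(g(x_1),\dots,g(x_l))\in(S^2)^l$. Since $\phi_1$ is an embedding, replacing $g$ by $\phi_1\circ g$ identifies $q^{-1}(\mathbf z)\subset\cT_Q$ with $p^{-1}(y)$. It also identifies the stable holomorphic maps to $Q$ in these classes that satisfy $q=\mathbf z$ with the fiber of $\cZ$ over $y$. By Step 2, all of them are covered by $\cT_Q$.

The map $q$ factors through the smooth variety of pointed stable maps $(g,\phi_2)$ to $S^2\times\C P^{d_2}$. The first factor is a submersion, again because the vertical linearization is onto. The second is a submersion over generic $\mathbf z$, and we may assume that $\mathbf z$ is generic. So $q^{-1}(\mathbf z)$ is Poincar\'e dual to the pull-back of the point class of $(S^2)^l$. Its orientation agrees with that of $p^{-1}(y)$. Both are given by the vertical linearization and by the complex structure on the space of maps $(g,\phi_2)$ with $q=\mathbf z$.

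Let $f=j_!1\in H^2(Q)$. By (K3), the integral \eqref{fibre} equals
$$\sum_{\varsigma\mapsto\sigma}\la j_!a,\ f\cup\alpha|_Q,\ f,\dots,f\ra^Q_\varsigma .$$
Now $f\cup\alpha|_Q=j_!\iota^*\alpha$ and $f(\varsigma)=1$, so the divisor axiom gives \eqref{theta}.
\end{proof}

For classes with $\pi_*\sigma=0$ the corresponding statement is well known; compare \cite{M2} and \cite{LR}.

\begin{lem}\label{vertical}
If $\pi_*\sigma=0$, then for $a\in H^{\rm ev}(F)$ and $\alpha,\alpha'\in H^{\rm ev}(P)$,
$$\la\iota_!a,\alpha,\alpha'\ra^P_\sigma=\sum_{\iota_*\varsigma=\sigma}\la a,\iota^*\alpha,\iota^*\alpha'\ra^F_\varsigma .$$
\end{lem}

\begin{proof}
For $\sigma=0$ this is the projection formula. Otherwise, every stable map in class $\sigma$ lies in a fiber. Use only $L_2$ and a vertical perturbation $\lambda_2$, chosen so that the vertical linearization is onto at the stable maps in $F$. Solutions of \eqref{thick} still lie in fibers. Those with surjective vertical linearization are regular, because $H^1(C,\mathcal O_C)=0$. We obtain a chart for $P$ with a submersion to $O$, whose fiber over $b_0$ is a chart for $F$ in the classes $\varsigma$. The claim follows from (K3) and $\iota_!a=\pi^*\pt\cup\tilde a$.
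\end{proof}

\subsection{Quantum cohomology and Seidel elements}\label{seidel}
Let $QH(F)=H^{\rm ev}(F;\Lambda)$, with the product
$$(a*a',a'')=\sum_\varsigma\la a,a',a''\ra^F_\varsigma\,T^{\om(\varsigma)}.$$
It is a finite-dimensional commutative $\Lambda$-algebra with unit $1$. The pairing is non-degenerate and satisfies $(a*a',a'')=(a,a'*a'')$.

A loop $\gamma\in\pi_1(\Ham(F,\om))$ defines by clutching a fibration $P_\gamma\to S^2$. Its coupling class $u_\gamma$ is the extension of $[\om]$ with $u_\gamma^{n+1}=0$. The next theorem is due to Seidel \cite{Se}, to Lalonde, McDuff and Polterovich \cite{LMP}, and for arbitrary closed $F$ to McDuff \cite{M2}. It is stated in \cite[\S2.2]{M3}; we set $q=1$ and $t=T^{-1}$ there. See \cite{AMS} and \cite[\S3]{BPX} for the argument in the language of global charts.

\begin{theorem}\label{thm:seidel}
There is a homomorphism $S:\pi_1(\Ham(F,\om))\to QH(F)^\times$ such that
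$$(S(\gamma)*a,a')=\sum_\varsigma\la j_!a,j_!a'\ra^{P_\gamma}_\varsigma\,T^{u_\gamma(\varsigma)},$$
where $\varsigma$ runs over the section classes.
\end{theorem}

Return to the setting of \S\ref{setting}. The clutching loop $\gamma_\beta$ of $Q_\beta$ lies in the subgroup $\pi_1(\Ham)\subset\pi_1(\Symp)$ and depends additively on $\beta$. We have $[\tau_\beta]=u_{\gamma_\beta}+c_\beta f$, where
$$(n+1)\,c_\beta\int_F\om^n=\int_{Q_\beta}\tau_\beta^{n+1}.$$
The right side is the value on $\beta$ of the fiber integral of $\om_P^{n+1}$. So $c_\beta$ is a linear function of the class of $\beta$ in $H_2(B^\circ)$. Put $S_\beta=T^{c_\beta}S(\gamma_\beta)$. Then $\beta\mapsto S_\beta$ is a homomorphism to $QH(F)^\times$, and Proposition \ref{product} reads
\begin{equation}\label{W}
W(a,\alpha)=\sum_\beta n_\beta\,(S_\beta*a,\iota^*\alpha).
\end{equation}

\begin{lem}\label{subalgebra}
Let $R=\iota^*H^{\rm ev}(P;\Lambda)\subset QH(F)$. Then $R$ is the annihilator of $\ker\iota_!$, and it is a subalgebra. If $x\in R$ is invertible in $QH(F)$, then $x^{-1}\in R$.
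\end{lem}

\begin{proof}
The maps $\iota^*$ and $\iota_!$ are adjoint for non-degenerate pairings, which gives the first claim. If $\iota_!a=0$, then by Lemma \ref{vertical}
$$(a,\iota^*\alpha*\iota^*\alpha')=\sum_{\pi_*\sigma=0}\la\iota_!a,\alpha,\alpha'\ra^P_\sigma\,T^{\om_P(\sigma)}=0 .$$
So $R$ is closed under products, and it contains $1$. Multiplication by an invertible $x\in R$ is an injective endomorphism of the finite-dimensional space $R$. Its image therefore contains $1$.
\end{proof}

\section{Proofs of the results}

We first prove a precise form of \textbf{(U)}, from which both theorems will follow.

\begin{theorem}\label{key}
In the setting of \S\ref{setting}, suppose that $S_\beta$ has the same value $S$ for all $\beta\in\pi_2(B^\circ,b_0)$ that map into $\cA$. Then there is a class $\alpha\in H^{\rm ev}(P;\Lambda)$ with $\iota^*\alpha=S^{-1}$, and
$$\sum_{\pi_*\sigma=A}\la D;\pt,\ \alpha\cup\pi^*b_2,\ \pi^*b_3,\dots,\pi^*b_l\ra^P_{\sigma,\cA}\,T^{\om_P(\sigma)}=N .$$
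In particular, there are $\sigma$ over $A$ and a homogeneous $\alpha_0\in H^{\rm ev}(P)$ with
\begin{equation}\label{nonzero}
\la D;\pt,\ \alpha_0\cup\pi^*b_2,\ \pi^*b_3,\dots,\pi^*b_l\ra^P_{\sigma,\cA}\neq0 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{W}, $W(a,\alpha)=N\,(S*a,\iota^*\alpha)$. If $\iota_!a=0$, then $W(a,1)=0$ by the definition of $W$. As $N\ne0$, this gives $(S,a)=0$. By Lemma \ref{subalgebra}, $S$ lies in $R$, and hence so does $S^{-1}$. Choose $\alpha$ with $\iota^*\alpha=S^{-1}$. Since $\iota_!\pt=\pt$, the sum in the statement is
$$W(\pt,\alpha)=N\,(S*\pt,S^{-1})=N\,(\pt,1)=N .$$
Expanding $\alpha$ in a homogeneous basis of $H^{\rm ev}(P)$ gives \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may replace $B$ by a connected finite cover and $P$ by its pull-back. So assume that $\la D;\pt,b_2,\dots,b_l\ra^B_{[\beta]}\ne0$ with $\beta\neq0$. The class $\beta$ has a non-constant holomorphic representative, so its homology class is non-zero. By Lemma \ref{lem:cover}(1) its orbit is finite. By Lemma \ref{lem:cover}(2), after a further finite cover the orbit is $\{\beta\}$.

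Theorem \ref{key} now applies with $\cA=\{\beta\}$. The number \eqref{nonzero} is a finite sum of invariants indexed by free homotopy classes in $P$. These classes project to $\beta$, so they are non-trivial, and one of the invariants is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\la D;\pt,b_2,\dots,b_l\ra^B_A\neq0$, and let $\cA$ be the set of elements of $\pi_2^f(B)$ with homology class $A$. By Lemma \ref{lem:cover}(1), infinite orbits do not contribute, so the given invariant equals $N$. The same lemma, applied to $\pi$, gives
\begin{equation}\label{unrefine}
\la D;\pt,\dots\ra^P_{\sigma,\cA}=\la D;\pt,\dots\ra^P_\sigma\qquad\text{whenever }\pi_*\sigma=A .
\end{equation}
It therefore suffices to obtain \eqref{nonzero}.

(i) Let $\Gamma$ be the identity component of $\Symp(F,\om)$. The space $B\Gamma$ is simply connected, so $\pi_1(\Gamma)=\pi_2(B\Gamma)=H_2(B\Gamma;\Z)$. Under this identification $\gamma_\beta$ is the image of $A$ under the classifying map. Thus $\gamma_\beta$ and $c_\beta$ are constant on $\cA$, and Theorem \ref{key} applies.

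(ii) Here $\cA$ has one element, and Theorem \ref{key} applies.

(iii) As $F$ is not strongly uniruled, $\epsilon(x)=(x,\pt)$ is a ring homomorphism $QH(F)\to\Lambda$. This is McDuff's observation \cite[Lemma 2.1]{M3}, also used in \cite{H2}. So $\beta\mapsto\epsilon(S_\beta)$ is a homomorphism $\pi_2(B)\to\Lambda^\times$. It is $\pi_1(B)$-invariant, because $\epsilon(S_\beta)=\Psi_\beta(\pt,1)$ does not depend on how a fiber of $Q_\beta$ is identified with $F$. In Hopf's exact sequence
$$H_3(B;\Z)\to H_3(\pi_1(B);\Z)\to\pi_2(B)_{\pi_1(B)}\to H_2(B;\Z)$$
the first map is onto, so the last is injective. Hence $\epsilon(S_\beta)$ has a single non-zero value $\mu$ on $\cA$. By \eqref{W}, $W(\pt,1)=N\mu\neq0$.

(iv) Suppose $\dim B\le4$. A uniruled surface is a sphere. A uniruled four-manifold is $\C P^2$ or a blow-up of an $S^2$-bundle over a surface \cite{M1,We}. If $B$ is simply connected, (ii) holds. Otherwise $B$ is an $S^2$-bundle over a surface of positive genus, blown up at $k\geq0$ points, and
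$$\pi_2(B)=\Z\oplus\Z[\pi_1(B)]^k,$$
with the first summand generated by the fiber. As $\pi_1(B)$ is infinite, $\pi_2^f(B)$ is this first summand, and (ii) holds again.

Suppose $\dim F\le2$. If $F$ is a point or a sphere, $\Symp(F,\om)$ is connected and (i) holds. Otherwise $\Ham(F,\om)$ is simply connected. Then $S_\beta=T^{c_\beta}$ is constant on $\cA$, and Theorem \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
Put $B^\circ=B\setminus\Delta$. As $\Delta$ has real codimension at least four, $B^\circ\hookrightarrow B$ is an isomorphism on $\pi_1$ and $\pi_2$. In particular $\pi$ is onto on $\pi_1$. We find an invariant satisfying \eqref{star} by following Koll\'ar \cite{Ko2} and Ruan \cite{Ru}.

Embed $B$ in a projective space, with hyperplane class $h$, and take $b_0$ very general. Every rational curve through $b_0$ is then free \cite[II.3.11]{Ko}. Choose one of least degree. Let $\beta$ and $A$ be its homotopy and homology classes, and put $m=c_1(A)-2\geq0$ and $l=m+2$.

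By minimality, a stable map in class $[\beta]$ with $x_1\mapsto b_0$ has just one non-constant component. That component is free and birational onto its image. So the $l$-pointed maps of this kind are regular, $\ev_1$ is a submersion at them, and they form a smooth projective variety $M$ of dimension $2m+1$. A general deformation of a free curve misses $\Delta$ \cite[II.3.7]{Ko}. As $b_0$ is very general, the maps that meet $\Delta$ form a subvariety $M_\Delta\subset M$ of positive codimension.

Let $V_2$ be a general hyperplane section, and let $V_3,\dots,V_l$ be general linear sections of codimension two. By the Kleiman--Bertini theorem, the conditions $x_i\mapsto V_i$ cut out transversally a finite set $K\subset M$, disjoint from $M_\Delta$. This is \eqref{star}.

The set $K$ is not empty. A complete irreducible family of these curves of positive dimension sweeps out at least a surface. So the members that meet a linear section of codimension two form a non-empty subfamily of codimension at most one. Starting from the $m$-dimensional family through $b_0$, we find a curve that meets $V_3,\dots,V_l$, and every curve meets $V_2$. Thus
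$$\la\pt,h,h^2,\dots,h^2\ra^B_{[\beta]}=\#K>0 .$$

By Lemma \ref{lem:cover}, the stabilizer $H$ of $\beta$ has finite index, and we obtain a non-zero invariant of $B_H$ with $\cA=\{\beta\}$. It satisfies \eqref{star} for the preimages of $B^\circ$ and of $V_2,\dots,V_l$. Only one class in $\pi_2$ of the preimage of $B^\circ$ maps to $\beta$. So Theorem \ref{key} applies to $P\times_BB_H\to B_H$, and $P$ is virtually uniruled. If the Hurewicz map is injective on $\pi_2^f(B)$, then $B_H=B$, and $\beta$ is the only element of $\pi_2^f(B)$ over $A$. In that case \eqref{unrefine} holds, and $P$ is uniruled.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weinstein}]
By Theorems \ref{main} and \ref{singular}, $P$ is virtually uniruled. Suppose that a closed hypersurface $\Sigma$ of contact type has no closed characteristic. Its contact form is then vacuously non-degenerate. The form $\om_P$ is exact on a collar of $\Sigma$. Stretching the neck gives compatible structures $J_\nu$ for which the collar contains a cylinder $[-\nu,\nu]\times\Sigma$.

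By Lemma \ref{lem:spheres} there are non-constant $J_\nu$-holomorphic spheres $u_\nu$ of bounded area through a point of $\{0\}\times\Sigma$. By Stokes' theorem they leave the collar, so their diameters in the stretched metrics tend to infinity. By the compactness theorem of \cite[Theorem 10.3]{BEHWZ} and \cite{CM}, spheres of bounded area in such a sequence subconverge to a connected holomorphic building, whose punctures are asymptotic to closed Reeb orbits. There are no such orbits. So the limit is a closed nodal curve in a single level, and the diameters stay bounded along a subsequence. This is a contradiction.
\end{proof}

\end{document}
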